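\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\mc#1{\mathcal{#1}}
\def\mf#1{\mathfrak{#1}}
\def\tx#1{\mathrm{#1}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\hat{\widehat}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cns}[thm]{Construction}
\newtheorem{fct}{Fact}[section]
\numberwithin{equation}{subsection}

\begin{document}

\begin{center}
{\large\sc Degrees of the covers attached to subgroups of the $L$-group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\mc H\subset{}^LG$ be a closed subgroup that maps onto the Galois group and meets $\hat G$ in a connected reductive group $\hat H$. Kaletha has shown, over local fields, that $\mc H$ is the $L$-group of a canonical double cover when $\hat H$ has maximal rank. We determine what becomes of the degree $2$ when the rank is arbitrary, over local and global fields.

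Let $\bar C$ be the centralizer of $\hat H$ modulo the center of $\hat H$. When $m=|\pi_0(\bar C)|\cdot|\pi_1(\bar C)|$ is finite, $\mc H$ is the $L$-group of a canonical cover of degree $2m$, and this bound is optimal for every $m$. In particular, a double cover suffices whenever $\hat H$ contains its centralizer. If $\hat H$ contains the center of $\hat G$ and has finite index in its normalizer, degree $60$ suffices, and this is again optimal. Over a local field, a double cover suffices for every maximal $\mc H$ such that $\hat H$ contains the center of $\hat G$ and is not normal. These results rest on a substitute for the Chevalley involution that exists for every connected reductive subgroup of $\hat G$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a local or global field with absolute Galois group $\Gamma$, and let $^LG=\hat G\rtimes\Gamma$ be the $L$-group of a connected reductive $F$-group $G$. We call a closed subgroup $\mc H\subset{}^LG$ \emph{admissible} if it maps onto $\Gamma$ and $\hat H=\mc H\cap\hat G$ is a connected reductive algebraic group. Such a subgroup determines a quasi-split $F$-group $H$ with dual group $\hat H$. It need not be isomorphic to $^LH$, so the principle of functoriality does not immediately say which representations are to be transferred along the inclusion $\mc H\to{}^LG$.

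For local $F$, Kaletha \cite{Kal22} has constructed a family of $n$-fold covers $H(F)_x$ together with $L$-groups $^LH_x$, and has deduced the local Langlands correspondence for them from the one for $z$-extensions of $H$. A pair consisting of such an $x$ and an isomorphism $\xi:{}^LH_x\to\mc H$ will be called a \emph{realization of $\mc H$ of degree $n$}. The theorem of \cite[\S3.1]{Kal22} is that $\mc H$ has a canonical realization of degree $2$, provided $\hat H$ has maximal rank in $\hat G$.

This hypothesis holds for maximal tori and for endoscopic groups. It fails for many other subgroups of interest, such as the following.
\begin{enumerate}
\item The images in $\tx{GL}_N$ of symmetric powers and tensor products.
\item Dual pairs such as $\tx{SL}_3\times G_2\subset E_6$.
\item Most of the subgroups that occur beyond endoscopy \cite{Lan04,Art17}.
\end{enumerate}
Every admissible subgroup has a realization of some degree, for a formal reason: it has a class $[\mc H]\in H^2(\Gamma,Z(\hat H))$, and this group is torsion. That argument gives no control of the degree and no preferred realization. In this paper we obtain both.

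Write $Z$ for the center of $\hat H$, $C$ for the centralizer of $\hat H$ in $\hat G$, and $\bar C=C/Z$. The group $\Gamma=\mc H/\hat H$ acts on all three. The following summarizes Theorems \ref{thm:square} and \ref{thm:2m} and Propositions \ref{pro:comp} and \ref{pro:opt2m}.

\begin{thm*}
Let $\mc H\subset{}^LG$ be admissible.
\begin{enumerate}
\item There is a canonical element of $H^1(\Gamma,\bar C)$ whose image in $H^2(\Gamma,Z)$ under the connecting map is $[\mc H]^{-2}$.
\item If $m=|\pi_0(\bar C)|\cdot|\pi_1(\bar C)|$ is finite, then $\mc H$ has a canonical realization of degree $2m$. In particular, $\mc H$ is the $L$-group of a canonical double cover whenever $\hat H$ contains its centralizer. When $\hat H$ has maximal rank this is the realization of \cite{Kal22}.
\item For every $m\ge1$ there is an example, over a $p$-adic field, in which the degree of every realization is a multiple of $2m$. Among the subgroups with $\bar C\cong\C^\times$ the least degree is unbounded.
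\end{enumerate}
\end{thm*}

Here ``canonical'' means that the isomorphism class of the realization depends on no choices, and that its formation commutes with conjugation by $\hat G$ and, for global $F$, with localization. Over a global field a realization gives a cover of $H(\A)$ together with a splitting over $H(F)$, cf. \S\ref{sub:global}.

Part 1 has no hypothesis on $\hat H$. For each individual embedding $\hat H\to\hat G$ it determines the necessary degree up to a factor of $2$, cf. Corollary \ref{cor:pair}.

The bound $2m$ grows with the centralizer. For a large class of subgroups there is also an absolute bound (Theorem \ref{thm:60} and Proposition \ref{pro:opt60}).

\begin{thm*}
If $\hat H$ contains $Z(\hat G)$ and has finite index in its normalizer, then $\mc H$ has a canonical realization of degree $60$. No smaller degree works for all such $\mc H$, and if either hypothesis is dropped there is no bound.
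\end{thm*}

An induction on dimension proceeds through maximal subgroups. Over a local field these need nothing beyond double covers (Theorem \ref{thm:max}).

\begin{thm*}
Let $F$ be local and let $\mc H$ be maximal among the proper admissible subgroups of $^LG$. If $\hat H$ contains $Z(\hat G)$ and is not normal in $\hat G$, then $\mc H$ has a canonical realization of degree $2$.
\end{thm*}

Let us describe the method. The construction in \cite{Kal22} uses the Tits lifts of elements of the Weyl group of $\hat G$, which are not available when $\hat H$ has smaller rank. We observe that a realization of degree $2$ amounts to an extension to $\mc H$ of the Chevalley involution of $\hat H$. In maximal rank one obtains it by restricting the Chevalley involution of $^LG$, and this property characterizes the realization of \cite{Kal22}.

In smaller rank it can happen that no Chevalley involution of $\hat G$ restricts to one of $\hat H$. The main work is Theorem \ref{thm:core}. It states that the cocycle $a\mapsto\theta(a)a^{-1}$, which such an involution $\theta$ would define, has a canonical substitute in all cases. The proof reduces to simple groups, and then uses the Borel--de Siebenthal list and, for $E_6$, the list of even nilpotent orbits. It does not use the classification of reductive subgroups.

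We end with some comments on earlier work. The interpretation of non-split extensions as $L$-groups of covers originates with Adams and Vogan \cite{AV92} over $\mathbb R$, where $H^2(\Gamma,Z)$ is killed by $2$. Double covers of maximal tori and of twisted Levi subgroups were introduced in \cite{Kal19}. Covers of the kind used here are included in Zhao's \'etale metaplectic covers \cite{Zha22}, which are also available over global fields. For the description of extensions of a connected reductive group by $H^2$ of its center see \cite{GV23}. The role of the Chevalley involution of $^LG$ as the dual of the contragredient is discussed in \cite{AV16,Pra19}. Subgroups compatible with a Chevalley involution are called adapted in \cite{AP08}, where reductive spherical subgroups are shown to be adapted. Failure to be adapted is an instance of the difference between linear equivalence and conjugacy studied in \cite{Dyn52,Min06}.

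The three theorems above are unconditional. The local Langlands correspondence is needed only to interpret parameters valued in $\mc H$ in terms of genuine representations, as in \cite[Theorem 2.6.2]{Kal22}. We do not prove any case of functoriality.

\section{Realizations of a subgroup of the $L$-group}

\subsection{Review of covers and their $L$-groups}

Let $\mc H\subset{}^LG$ be admissible and let $\Gamma_0\subset\Gamma$ be the kernel of the action on $\hat G$. Over $\Gamma_0$, the group $\mc H/\hat H$ is the closed graph of a homomorphism from $\Gamma_0$ to the Lie group $N_{\hat G}(\hat H)/\hat H$. This homomorphism is continuous by the open mapping theorem, so its kernel is open. Hence $\mc H$ contains $1\rtimes\Gamma'$ for an open normal subgroup $\Gamma'\subset\Gamma$. All cochains and sections on $\Gamma$ will be normalized and will come from finite quotients.

Fix a pinning of $\hat H$, with maximal torus $\hat T$, and let $\mc Z$ be its stabilizer in $\mc H$. Then $\mc H=\hat H\cdot\mc Z$, and we have an extension
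\[ 1\to Z\to\mc Z\to\Gamma\to1, \]
whose class we denote by $[\mc H]\in H^2(\Gamma,Z)$. Conjugation by $\mc Z$ is an action of $\Gamma$ on $\hat H$ by pinned automorphisms. It defines the quasi-split group $H$, whose minimal Levi subgroup $T$ is dual to $\hat T$. Write $\hat T_\tx{ad}=\hat T/Z$, and denote images in it by a bar.

The $n$-fold covers of \cite{Kal22} are indexed by the pairs
\[ x=(z,c),\qquad z\in Z^2(\Gamma,\hat T[n]),\quad c\in C^1(\Gamma,\hat T_\tx{ad}[n]),\quad \partial c=\bar z. \]
We say that $x$ has degree $n$. For local $F$ it determines an extension $H(F)_x$ of $H(F)$ by $\mu_n(\C)$, cf. \cite[\S2.3]{Kal22}. To define the $L$-group \cite[\S2.6]{Kal22} one lifts $c$ to $y\in C^1(\Gamma,\hat T)$, puts $t=z\cdot\partial y^{-1}\in Z^2(\Gamma,Z)$, and forms
\[ ^LH_x=\hat H\boxtimes_t\Gamma,\qquad (g\boxtimes\sigma)(g'\boxtimes\tau)=g\,\sigma(g')\,t(\sigma,\tau)\boxtimes\sigma\tau. \]
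The groups obtained from different lifts $y$ are identified by matching the elements $y(\sigma)\boxtimes\sigma$. This definition makes sense for global $F$ as well.

An \emph{isomorphism} between two pairs $x,x'$ of degree $n$ is an element $h\in C^1(\Gamma,\hat T)$ with $x'=x\cdot(\partial h,\bar h)$ and $h^n\in B^1(\Gamma,\hat T)$. For local $F$ it induces an isomorphism of $n$-fold covers, and all isomorphisms of covers arise in this way \cite[Lemma 2.3.9]{Kal22}. The dual isomorphism $^Lh:{}^LH_{x'}\to{}^LH_x$ is the identity of $\hat H\boxtimes_t\Gamma$, when one uses the lifts $y$ and $y'=hy$.

\subsection{Classification of realizations}

\begin{dfn}
A \emph{realization of $\mc H$ of degree $n$} is a pair $(x,\xi)$, where $x$ has degree $n$ and $\xi:{}^LH_x\to\mc H$ is an isomorphism of extensions of $\Gamma$ by $\hat H$. Two realizations $(x,\xi)$ and $(x',\xi')$ are \emph{isomorphic} if $\xi'=\xi\circ{}^Lh$ for some isomorphism $h$ between $x$ and $x'$.
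\end{dfn}

We say that a continuous 1-cocycle $f:\mc Z\to Z$ has \emph{weight $n$} if $f(\zeta)=\zeta^{-n}$ for all $\zeta\in Z$. This depends only on the class of $f$.

\begin{pro}\label{pro:class}
The isomorphism classes of realizations of degree $n$ are in natural bijection with the elements of $H^1(\mc Z,Z)$ of weight $n$. They exist if and only if $[\mc H]^n=1$, and then form a torsor under $H^1(\Gamma,Z)$.
\end{pro}
\begin{proof}
Let $\mc T=\hat T\cdot\mc Z$. A realization gives the section $s(\sigma)=\xi(y(\sigma)\boxtimes\sigma)$ of $\mc T\to\Gamma$. Conversely, write a section $s$ as $y\cdot a$, with $y\in C^1(\Gamma,\hat T)$ and $a$ a section of $\mc Z\to\Gamma$. Let $z$ be the 2-cocycle of $s$ and let $c=\bar y$. The 2-cocycle of $a$ is $t=z\cdot\partial y^{-1}$. If $z^n=1$ and $c^n=1$, then $g\boxtimes\sigma\mapsto g\,a(\sigma)$ is a realization. Thus realizations are the same as such sections, and $s,s'$ are isomorphic if and only if $(s's^{-1})^n\in B^1(\Gamma,\hat T)$.

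A cocycle $f$ of weight $n$ extends to a cocycle $\mc T\to\hat T$ by $f(ua)=u^{-n}f(a)$, for $u\in\hat T$ and $a\in\mc Z$. Given a realization $s=y\cdot a$, there is a unique $f$ with $f\circ s=1$, namely
\begin{equation}\label{eq:f}
f(\zeta\,a(\sigma))=\zeta^{-n}y(\sigma)^n .
\end{equation}
This takes values in $Z$ because $c^n=1$, and is a cocycle because $t^{-n}=\partial y^n$.

Every $f$ arises in this way. Indeed, choose $a$, choose $y$ with $y^n=f\circ a$, and put $s=y\cdot a$. Then $c^n=1$ and $f\circ s=1$, and applying $f$ to $s(\sigma)s(\tau)=z(\sigma,\tau)s(\sigma\tau)$ gives $z^n=1$.

For two realizations, $f'/f$ is the inflation of $(s's^{-1})^n\in Z^1(\Gamma,Z)$. The map $H^1(\Gamma,Z)\to H^1(\Gamma,\hat T)$ is injective \cite[Lemma 2.3.10]{Kal22}. So $s$ and $s'$ are isomorphic exactly when $f$ and $f'$ are cohomologous. The last assertion follows from the inflation-restriction sequence.
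\end{proof}

In particular, realizations of a given degree are usually not unique. Our task is to single out one class of weight $n$.

\subsection{Covers over global fields}\label{sub:global}

Let $F$ be global and let $x=(z,c)$ have degree $n$. Fix a decomposition group at each place $v$. By restriction we obtain covers $H(F_v)_x$.

\begin{pro}
These covers are the local components of a natural extension $H(\A)_x$ of $H(\A)$ by $\mu_n(\C)$, equipped with a splitting over $H(F)$. Both are compatible with isomorphisms of pairs $x$.
\end{pro}
\begin{proof}
We use the following from \cite[\S2.2, \S2.3]{Kal22}. There is a commutative $n$-fold cover $T(F_v)_z$. Each continuous cochain $r:W_{F_v}\to\hat T$ with $\partial r=z^{-1}$ defines a genuine character $\chi_r$ of it. The assignment $r\mapsto\chi_r$ is multiplicative and extends Langlands duality for tori. There is a splitting $j_v:T_\tx{sc}(F_v)\to T(F_v)_z$ such that $\chi_r\circ j_v$ has parameter $\bar rc$. Finally, $H(F_v)_x$ is the quotient of $H_\tx{sc}(F_v)\rtimes T(F_v)_z$ by the antidiagonal image of $T_\tx{sc}(F_v)$.

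The measurable cohomology group $H^2(W_F,\hat T)$ vanishes \cite{Raj04}, and measurable homomorphisms are continuous. So there is a continuous $r:W_F\to\hat T$ with $\partial r=z^{-1}$. Let $\chi_v$ be the genuine characters given by its restrictions. On an open subgroup of finite index $r$ is a homomorphism, so it is trivial on almost all inertia groups.

Hence for almost all $v$ the characters $\chi_v^n$ and $\chi_v\circ j_v$ are unramified. For these $v$, the kernel of $\chi_v$ on the preimage of $T(O_v)$ maps isomorphically onto $T(O_v)$ and contains $j_v(T_\tx{sc}(O_v))$. Form the restricted product of the groups $T(F_v)_z$ with respect to these kernels, and push it out along the product map $\bigoplus_v\mu_n(\C)\to\mu_n(\C)$. This gives a cover $T(\A)_z$, with a genuine character $\chi=\prod\chi_v$ and a splitting $j=\prod j_v$ over $T_\tx{sc}(\A)$.

Since $T_\tx{sc}$ is induced, $H(R)=(H_\tx{sc}(R)\rtimes T(R))/T_\tx{sc}(R)$ for $R=\A$ and for $R=F$. Put
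\[ H(\A)_x=(H_\tx{sc}(\A)\rtimes T(\A)_z)/T_\tx{sc}(\A). \]
The characters $\chi^n$ and $\chi\circ j$ have the global parameters $r^n$ and $\bar rc$, so they are trivial on rational points \cite{Lan97}. Therefore each element of $T(F)$ has a unique lift on which $\chi$ is $1$, and this splitting agrees with $j$ on $T_\tx{sc}(F)$. It thus induces a splitting over $H(F)$.

Another choice of $r$ multiplies $\chi$ by a character of $T(\A)/T(F)$, which changes neither the restricted product nor the splitting. An isomorphism $h$ matches the characters defined by $r$ and $rh^{-1}$, so it respects the whole construction.
\end{proof}

\section{The Chevalley class of a reductive subgroup}

In this section all groups and maps are complex algebraic, and the field $F$ plays no role.

\subsection{Adapted subgroups and the statement of the result}

The Chevalley involution $\theta_{\hat G}$ of a pinned reductive group $\hat G$ inverts the maximal torus and sends each simple root vector $X_\alpha$ to $-X_{-\alpha}$. It inverts the center, commutes with all pinned automorphisms, and fixes the Tits lifts of Weyl elements. Any automorphism that inverts a maximal torus differs from it by an inner automorphism.

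\begin{dfn}
Let $\mc G$ be a linear algebraic group with reductive identity component $\hat G$. A \emph{Chevalley structure} on $\mc G$ is a coset $\Theta=\tx{Ad}(\hat G)\circ\theta$, where $\theta$ is an automorphism of $\mc G$ that extends $\theta_{\hat G}$ and is trivial on $\pi_0(\mc G)$. A \emph{datum} consists of $\mc G$, $\Theta$, and a pinned connected reductive subgroup $\hat H\subset\hat G$.
\end{dfn}

The semi-direct product of $\hat G$ with a finite group of pinned automorphisms has the \emph{standard} Chevalley structure, given by $\theta_{\hat G}\rtimes\tx{id}$. To a datum we attach the groups
\[ Z^+=Z(\hat H)Z(\hat G)\ \subset\ C=Z_{\hat G}(\hat H)\ \subset\ \mc C, \]
where $\mc C$ is the stabilizer in $\mc G$ of $\hat H$ and its pinning. The group $C$ is reductive and normal in $\mc C$, and $Z^+$ is central in $C$. We let $\mc C$ act on $C$ by conjugation, and say that a 1-cocycle $b:\mc C\to C$ has \emph{weight $n$} if $b(\zeta)=\zeta^{-n}$ for all $\zeta\in Z^+$.

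Following \cite{AP08}, we call $\hat H$ \emph{adapted} if some $\theta\in\Theta$ restricts to $\theta_{\hat H}$; we do not require that $\theta$ be an involution. This property depends only on the inclusion $\hat H\subset\hat G$. For $a\in\mc C$, the elements $a$ and $\theta(a)$ then act in the same way on $\hat H$ and lie in the same component of $\mc G$. Therefore
\begin{equation}\label{eq:b}
b(a)=\theta(a)a^{-1}
\end{equation}
is a cocycle $\mc C\to C$ of weight $2$. As $\theta$ is unique up to $\tx{Ad}(C)$, these cocycles make up exactly one cohomology class.

\begin{rem}
Not every subgroup is adapted. Consider $\mf{so}_5\subset\mf{so}_{10}$, embedded by the adjoint representation. The Chevalley involution is inner for $\mf{so}_5$ and outer for $\mf{so}_{10}$. If this subalgebra were adapted it would be centralized by an element of $\tx O_{10}$ of determinant $-1$, contrary to Schur's lemma.
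\end{rem}

\begin{thm}\label{thm:core}
One can attach to every datum a class $\beta\in H^1(\mc C,C)$ of weight $2$, in such a way that the following hold.
\begin{enumerate}
\item The class is preserved by isomorphisms of data.
\item It is compatible with replacing $\mc G$ by a subgroup that contains $\hat G$.
\item If $\hat H$ is adapted, it is the class of \eqref{eq:b}.
\end{enumerate}
\end{thm}

The class constructed in \S\ref{sub:proof} will be called the \emph{Chevalley class}. We begin with two sources of adapted subgroups.

\begin{lem}\label{lem:maxrank}
A connected reductive subgroup $\hat M\subset\hat G$ of maximal rank is adapted. The elements of $\Theta$ that extend $\theta_{\hat M}$ determine a Chevalley structure on $\mc M=N_{\mc G}(\hat M)$.
\end{lem}
\begin{proof}
An element of $\Theta$ that inverts a maximal torus of $\hat M$ negates all roots. So it preserves $\hat M$, and differs there from $\theta_{\hat M}$ by an inner automorphism. The centralizer of $\hat M$ is $Z(\hat M)$. Hence $\mc M^\circ=\hat M$, the extension $\theta$ is unique up to $\tx{Ad}(Z(\hat M))$, and \eqref{eq:b} takes values in $Z(\hat M)$. The last fact shows that $\theta$ is trivial on $\pi_0(\mc M)$.
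\end{proof}

Suppose that such an $\hat M$ contains $\hat H$ and $C$ and is normalized by $\mc C$. Then $\mc M$ and $\hat H$ form a datum with the same groups $\mc C$ and $C$, and with a group $Z^+$ that contains the original one. A class of weight $n$ for the new datum thus has weight $n$ for the old one. We refer to this as \emph{passing to $\hat M$}.

\begin{lem}\label{lem:adapted}
The subgroup $\hat H$ is adapted in each of the following cases.
\begin{enumerate}
\item It lies in a connected reductive subgroup $\hat M$ of maximal rank whose simple factors are all of type $A$, $B$, or $C$.
\item $\hat G=\tx{Spin}(V)$, and $\hat H$ preserves a non-degenerate subspace of $V$ of odd dimension.
\end{enumerate}
\end{lem}
\begin{proof}
In case (2) put $\hat M=\hat G$. Let $\eta:\hat H\to\hat M$ be the inclusion. Choose a maximal torus of $\hat M$ containing the torus $\hat T$ of the pinning of $\hat H$, and let $\theta\in\Theta$ invert it. It is enough to show that $\eta$ and $\eta'=\theta\circ\eta\circ\theta_{\hat H}$ are conjugate in $\hat M$, and this can be checked on Lie algebras.

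The two maps agree on $\hat T$. So their projections to the center of $\tx{Lie}(\hat M)$ are equal. Their projections to a simple factor have the same weights on the standard representation $W$ of that factor, and are therefore conjugate under $\tx{GL}(W)$. By Fact \ref{fct:isom} they are conjugate under $\tx{SL}(W)$, $\tx{Sp}(W)$, or $\tx O(W)$, according to the type. In the orthogonal case our assumptions provide an element of determinant $-1$ that centralizes the projection of $\eta$, so the projections are conjugate under $\tx{SO}(W)$.
\end{proof}

\subsection{Reduction to simple factors}\label{sub:glue}

We call $\hat H$ \emph{irreducible} if it contains $Z(\hat G)^\circ$ and $C/Z(\hat G)$ is finite. Assume this. Then $\tx{Lie}(\hat H)$ is the sum of the center of $\tx{Lie}(\hat G)$ and a semi-simple algebra $\mf h'$.

Let $p:\hat G_\tx{sc}=\prod_iL_i\to\hat G$ be the simply connected cover of the derived subgroup, with $L_i$ simple. Let $H_i\subset L_i$ be the connected subgroup whose Lie algebra is the projection of $\mf h'$. A simple ideal of $\mf h'$ projects either to zero or isomorphically, so $H_i$ inherits a pinning.

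Choose a pinning of $\hat G$ and give $\mc L_i=L_i\rtimes\tx{Out}(L_i)$ the standard Chevalley structure. We obtain data $(\mc L_i,H_i)$, with groups $Z_i^+\subset C_i\subset\mc C_i$. Centralizers of connected groups can be computed on Lie algebras, so $p^{-1}(C)=\prod C_i$, and each $C_i$ is finite. The preimage of $Z^+$ in $\hat G_\tx{sc}$ is generated by $Z(\hat G_\tx{sc})$ and the center of the connected subgroup with Lie algebra $\mf h'$. It therefore lies in $\prod Z_i^+$.

\begin{cns}\label{cns:glue}
Let $n$ be even. Let either $D=C$ and $D_i=C_i$, or $D=Z(\hat G)$ and $D_i=Z(L_i)$. Assume given classes $\beta_i\in H^1(\mc C_i,D_i)$ of weight $n$ that correspond to each other under all isomorphisms between the data $(\mc L_i,H_i)$. We construct a class of weight $n$ in $H^1(\mc C,D)$.

Let $\mc U\subset\mc G$ be the stabilizer of the pinning of $\hat G$. Let $b_G:\mc U\to Z(\hat G)$ be the cocycle \eqref{eq:b} for the adapted subgroup $\hat G$. The map $(g,u)\mapsto p(g)u$ is a surjective homomorphism $\hat G_\tx{sc}\rtimes\mc U\to\mc G$. Its kernel $K$ consists of the pairs $(\zeta,p(\zeta)^{-1})$ with $\zeta$ central.

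The preimage $\tilde{\mc C}$ of $\mc C$ acts on $\prod D_i$ and permutes the factors. The stabilizer $\tilde{\mc C}_i$ of the index $i$ maps to $\mc C_i$ by $(g,u)\mapsto g_i\rtimes u|_{L_i}$. An element of $\tilde{\mc C}$ that moves $i$ to $j$ induces an isomorphism of the corresponding data, so it carries $\beta_i$ to $\beta_j$. By Shapiro's lemma (Fact \ref{fct:shapiro}) there is a cocycle $\tilde b:\tilde{\mc C}\to\prod D_i$, unique up to cohomology, whose $i$-th component on $\tilde{\mc C}_i$ represents the pull-back of $\beta_i$, for every $i$. Put
\[ b(g,u)=p(\tilde b(g,u))\cdot b_G(u)^{n/2}. \]
This is a cocycle $\tilde{\mc C}\to D$, because the second factor is central in $\hat G$.

If $(g,u)$ maps into $Z^+$, then $u\in Z(\hat G)$ and $g\in\prod Z_i^+$, so $b(g,u)=(p(g)u)^{-n}$. In particular $b$ is trivial on $K$. It thus descends to a cocycle $\mc C\to D$ of weight $n$.

Its class depends only on the classes of $\tilde b$ and $b_G$. A second pinning of $\hat G$ is obtained from the first by some $g_0\in\hat G_\tx{sc}$. Sending $p(g_0)up(g_0)^{-1}$ to $g_0(1,u)g_0^{-1}$ identifies the two semi-direct products over $\mc G$. In the same way one identifies the two versions of each $\mc L_i$, by isomorphisms of data that are the identity on $L_i$. These identifications respect the class of $b_G$ and the $\beta_i$, so the result does not depend on the pinning.
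\end{cns}

\subsection{The case of a simple group}

Let $L$ be simple and simply connected, and let $H\subset L$ be a connected reductive subgroup with finite centralizer $C$. Every connected reductive subgroup containing $H$ has its center in $C$, and is therefore semi-simple. In particular, every element of $C$ is isolated in the sense of Appendix \ref{app}. If $L$ is of type $A$, then $C=Z(L)$.

\begin{pro}\label{pro:cases}
At least one of the following holds.
\begin{itemize}
\item[(a)] $H$ is adapted.
\item[(b)] $C\neq Z(L)$, and $C$ is contained in a torus of $L$.
\item[(c)] $Z^+$ is killed by $2$.
\item[(d)] $L=\tx{Spin}(V)$ is of type $D_r$ with $r\ge5$ odd, and $H$ is irreducible on $V$.
\item[(e)] $L$ is of type $E_6$ and $C=Z(L)$.
\end{itemize}
\end{pro}
\begin{proof}
In types $A$, $B$, $C$ we have (a), by Lemma \ref{lem:adapted}.

Let $L=\tx{Spin}(V)$ be of type $D_r$, $r\ge4$. Since $C$ is finite, $V$ is an orthogonal sum $V_1\oplus\dots\oplus V_k$ of pairwise non-isomorphic irreducible representations of $H$. The centralizer of $H$ in $\tx O(V)$ is $\prod_j\{\pm1_{V_j}\}$. If some $V_j$ has odd dimension, Lemma \ref{lem:adapted} gives (a). If all have even dimension and $k\ge2$, this centralizer lies in a maximal torus of $\prod\tx{SO}(V_j)$, which gives (b). If $k=1$ then $C=Z(L)$, and we have (c) or (d) according to the parity of $r$.

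Let $L$ be exceptional and assume that (c) fails. Choose $s\in Z^+$ with $s^2\ne1$. Its centralizer $M$ is connected and semi-simple, and contains $H$ and $C$. The center of $M$ is not killed by $2$. By the table in Fact \ref{fct:bds}, either all simple factors of $M$ are of type $A$, or $M=L$ is of type $E_6$, or $M$ is of type $A_2E_6$ or $A_3D_5$. In the first case Lemma \ref{lem:adapted} gives (a).

Consider the other three cases. If $C=Z(M)$ we have (e) or (b). Otherwise choose $c\in C$ outside $Z(M)$. Then $Z_M(c)^\circ$ is a proper semi-simple subgroup of $M$ of maximal rank, and it contains $H$. The rows $A_r$, $D_5$, and $E_6$ of the table show that all its simple factors are of type $A$. So we have (a).
\end{proof}

Part (2) of the next lemma can also be read off from \cite{LT17}. It will be used only in \S\ref{sub:max}.

\begin{lem}\label{lem:e6}
Let $L$ be of type $E_6$ and put $R=C/Z(L)$.
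\begin{enumerate}
\item If $R=1$, then $\tx{Out}(H)$ is a $2$-group.
\item The order of $R$ divides $6$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $R$ is the centralizer of the image $\bar H$ of $H$ in $L_\tx{ad}$.

(1) We may assume $H\ne L$. A proper connected reductive subgroup of $L_\tx{ad}$ of maximal rank has non-trivial center, so $\bar H$ lies in none of them. In particular its rank is at most $5$. The center of $\bar H$ is trivial, so $\bar H$ is a direct product of adjoint simple groups. It suffices to show that there are at most two factors and that none is of type $D_4$.

A factor $\tx{PSO}_8$ would lift isomorphically to $L$, since its fundamental group has order prime to $3$. But $L$ has a faithful representation of dimension $27$, while the smallest non-trivial representation of $\tx{PSO}_8$ has dimension $28$.

Suppose that there are at least three factors. One of them, say $J$, is $\tx{PGL}_2$, so the corresponding nilpotent orbit is even. The connected centralizer $J'$ of $J$ contains a direct product of two adjoint simple groups. We go through the list in Fact \ref{fct:even}. If $J'$ has rank at most $2$, this product is a subgroup of maximal rank and of type $A_1^2$. Only $G_2$ has such a subgroup, and that subgroup is $\tx{SO}_4$, which has non-trivial center. So the orbit is $A_2$. Then $J$ lies in one factor of a subgroup of type $A_2^3$, and $J'$ is the product of the other two. Thus $\bar H$ lies in a proper subgroup of maximal rank, a contradiction.

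(2) By Fact \ref{fct:bds}, a non-trivial element of $R$ has order $2$ and centralizer of type $A_1A_5$, or order $3$ and centralizer of type $A_2^3$. It is enough to exclude the subgroups $(\Z/2\Z)^2$ and $(\Z/3\Z)^2$.

A subgroup of the first kind lifts to $L$. One of its involutions would be a non-central isolated element of the connected group of type $A_1A_5$ that centralizes another. This is impossible.

In a subgroup of the second kind each non-trivial element has trace $24-27=-3$ on $\tx{Lie}(L)$. The fixed subalgebra thus has dimension $(78-8\cdot3)/9=6$. It is semi-simple, so it has rank $2$. It is also the fixed subalgebra of an automorphism of $\mf{sl}_3^{\oplus3}$ of order dividing $3$. Such an automorphism either permutes the factors cyclically, and then fixes a subalgebra of dimension $8$, or is inner, and then fixes a subalgebra of rank $6$. Both are contradictions.
\end{proof}

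\subsection{Proof of Theorem \ref{thm:core}}\label{sub:proof}

We use induction on $\dim\hat G$. The class of a datum is defined by the first of the following steps that applies.

\emph{Step 1: $\hat H$ is adapted.} Take the class of \eqref{eq:b}.

\emph{Step 2: $\hat H$ is irreducible.} We apply Construction \ref{cns:glue} with $n=2$ and $D=C$. To define $\beta_i$ we use the first case of Proposition \ref{pro:cases} that holds for $H_i\subset L_i$.

In case (a) take the class of \eqref{eq:b}.

In case (b) the group $M=Z_{L_i}(C_i)^\circ$ is a proper reductive subgroup of maximal rank. It contains $H_i$ and $C_i$ and is normalized by $\mc C_i$. Pass to $M$ and use the induction hypothesis.

In case (c) take the trivial class, which has weight $2$.

In case (d) the group $C_i=Z(L_i)$ is cyclic of order $4$. The pinned involution of $L_i$ is induced by a reflection $\rho$ of $V$. So $V$ has two extensions to $\mc L_i$, in which this involution acts by $\pm\rho$, and both are orthogonal. Choose one. The group $\mc C_i$ acts on the highest weight line $\C v$ of $H_i$ by a character $\epsilon$. It commutes with the Tits lift $n_0\in H_i$ of the longest Weyl element, so it acts on $n_0v$ by $\epsilon$ as well. The vectors $v$ and $n_0v$ pair non-trivially, whence $\epsilon^2=1$.

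Identify $\{\pm1\}$ with $C_i[2]$, on which $\mc C_i$ acts trivially. Then $\epsilon$ is a cocycle. A generator $\zeta$ of $C_i$ acts on $V$ by $-1$, so $\epsilon(\zeta)=\zeta^{-2}$ and $\epsilon$ has weight $2$. The other extension of $V$ multiplies $\epsilon$ by the non-trivial character of $\pi_0(\mc L_i)$. That character is the coboundary of $\zeta$, because outer automorphisms invert $\zeta$. So the class $\beta_i$ of $\epsilon$ is well defined.

In case (e) the group $\mc C_i/C_i$ embeds into $\tx{Out}(H_i)\times\tx{Out}(L_i)$, which is a $2$-group by Lemma \ref{lem:e6}(1). As $C_i$ has order $3$, restriction is a bijection $H^1(\mc C_i,C_i)\to\tx{Hom}(C_i,C_i)$. Let $\beta_i$ be the unique class of weight $2$.

\emph{Step 3: $C^\circ\subset\hat H$.} Then $C^\circ=Z(\hat H)^\circ$. This torus is not central in $\hat G$, since Step 2 does not apply. Its centralizer $\hat M$ is a proper Levi subgroup. It contains $\hat H$ and $C$ and is normalized by $\mc C$. Pass to $\hat M$ and use the induction hypothesis.

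\emph{Step 4: the remaining data.} Choose a pinning of $C^\circ$. Together with the pinning of $\hat H$ it gives one of $\hat H_1=\hat H\cdot C^\circ$. Let $C_1\subset\mc C_1$ be the groups attached to $\hat H_1$. Then $C_1\subset C$, so $C_1^\circ\subset\hat H_1$, and the previous steps provide a cocycle $b_1:\mc C_1\to C_1$ of weight $2$.

Put $\mc C'=\mc C\cap\mc C_1$. Since $C^\circ$ acts transitively on its pinnings, $\mc C=C^\circ\cdot\mc C'$ and $C^\circ\cap\mc C'=Z(C^\circ)$. Define
\[ \iota(ca)=\theta_{C^\circ}(c)\cdot b_1(a)\,a,\qquad c\in C^\circ,\ a\in\mc C'. \]
The homomorphisms $\theta_{C^\circ}$ and $a\mapsto b_1(a)a$ both invert $Z(C^\circ)\subset Z(\hat H_1)$. Moreover $b_1(a)$ centralizes $C^\circ$, and the action of $a$ on $C^\circ$ commutes with $\theta_{C^\circ}$. Hence $\iota$ is a well-defined endomorphism of $\mc C$. It is trivial on $\mc C/C$ and inverts $Z^+\subset Z(\hat H_1)Z(\hat G)$. So $b(a)=\iota(a)a^{-1}$ is a cocycle $\mc C\to C$ of weight $2$.

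Changing $b_1$ within its class composes $\iota$ with conjugation by an element of $C_1$. Changing the pinning of $C^\circ$ by $c\in C^\circ$ composes $\iota$ with conjugation by $c\,\iota(c)^{-1}$. So the class of $b$ is well defined.

Each step is preserved by isomorphisms of data and is compatible with shrinking $\mc G$. The choice of the step, and of the case in Step 2, depends only on $\hat H\subset\hat G$. This gives (1) and (2), and Step 1 gives (3). \qed

\section{Covers arising from subgroups of arbitrary rank}

Let $\mc H\subset{}^LG$ be admissible, with a pinning of $\hat H$. Let $\bar\Gamma$ be the image of $\Gamma$ in $\tx{Aut}(\hat G)$, and give $\mc G=\hat G\rtimes\bar\Gamma$ the standard Chevalley structure $\Theta$. It does not depend on the $\Gamma$-stable pinning of $\hat G$, since these are all conjugate under $\hat G^\Gamma$ \cite[Corollary 1.7]{Kot84}. We also view the elements of $\Theta$ as automorphisms of $^LG$.

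We thus have a datum, and the projection $^LG\to\mc G$ maps $\mc Z$ into $\mc C$. Every class on $\mc Z$ used below is pulled back from a class attached to this datum. Properties (1) and (2) of Theorem \ref{thm:core}, and the same properties of Construction \ref{cns:glue}, show that it is canonical in the sense of the introduction.

\subsection{The cover of degree $2m$}

Let $\delta:H^1(\Gamma,\bar C)\to H^2(\Gamma,Z)$ be the connecting map of the central extension $1\to Z\to C\to\bar C\to1$. Let $b:\mc Z\to C$ represent the pull-back of the Chevalley class.

\begin{thm}\label{thm:square}
The cocycle $b$ descends to a class $\bar\beta\in H^1(\Gamma,\bar C)$, and $\delta(\bar\beta)=[\mc H]^{-2}$.
\end{thm}
\begin{proof}
We have $b(\zeta a)=\zeta^{-2}b(a)$ for $\zeta\in Z$, so $b$ descends. Let $a$ be a section of $\mc Z\to\Gamma$ with 2-cocycle $t$. Applying $b$ to $a(\sigma)a(\tau)=t(\sigma,\tau)a(\sigma\tau)$ gives
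\[ b(a(\sigma))\cdot\sigma(b(a(\tau)))=t(\sigma,\tau)^{-2}\cdot b(a(\sigma\tau)).\qedhere \]
\end{proof}

\begin{cor}\label{cor:pair}
Consider all admissible $\mc H'$ with the same group $\hat H$ and the same homomorphism $\Gamma\to\tx{Out}(\hat H)$ as $\mc H$. If they all have realizations of degree $n$, then $n$ kills the image of $\delta$. If $n$ kills the image of $\delta$, then they all have realizations of degree $2n$.
\end{cor}
\begin{proof}
These subgroups are obtained by multiplying the fiber of $\mc H$ over $\sigma$ by $u(\sigma)$, where $u$ runs over $Z^1(\Gamma,\bar C)$. Then $[\mc H']=\delta(u)\cdot[\mc H]$. Apply Proposition \ref{pro:class} and Theorem \ref{thm:square}.
\end{proof}

\begin{thm}\label{thm:2m}
If $m=|\pi_0(\bar C)|\cdot|\pi_1(\bar C)|$ is finite, then $\mc H$ has a canonical realization of degree $2m$.
\end{thm}
\begin{proof}
Write $m_i=|\pi_i(\bar C)|$. Since $m_1$ is finite, $\bar C^\circ$ is semi-simple. Its preimage in $C$ is therefore $Z\cdot S$, where $S$ is the derived subgroup of $C^\circ$. The kernel $Z\cap S$ of the isogeny $S\to\bar C^\circ$ is killed by $m_1$. So $\zeta s\mapsto\zeta^{m_1}$ is a well-defined homomorphism $ZS\to Z$.

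The subgroup $ZS$ has index $m_0$ in $C$, and the transfer $C\to(ZS)^\tx{ab}$ raises elements of $Z$ to the power $m_0$. Composing the two maps we obtain a homomorphism $\nu:C\to Z$ with $\nu(\zeta)=\zeta^m$. It commutes with all automorphisms of $C$ that preserve $Z$. Hence $\nu\circ b:\mc Z\to Z$ is a cocycle of weight $2m$, whose class depends only on that of $b$. Apply Proposition \ref{pro:class}.
\end{proof}

\subsection{Comparison with the case of maximal rank}

When $x$ has degree $2$, the group $^LH_x$ has the automorphism
\[ \theta_x(g\boxtimes\sigma)=\theta_{\hat H}(g)\,y(\sigma)^2\boxtimes\sigma. \]
It is the unique extension of $\theta_{\hat H}$ that fixes the elements $y(\sigma)\boxtimes\sigma$.

\begin{pro}\label{pro:comp}
Assume that $C=Z$ and that $\hat H$ is adapted. A realization $(x,\xi)$ of degree $2$ is isomorphic to that of Theorem \ref{thm:2m} if and only if $\xi\circ\theta_x=\theta\circ\xi$ for some $\theta\in\Theta$. When $\hat H$ has maximal rank, the realization of \cite[\S3.1]{Kal22} has this property.
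\end{pro}
\begin{proof}
By \eqref{eq:f}, the map $\xi$ transports $\theta_x$ to $ga\mapsto\theta_{\hat H}(g)f(a)a$, for $g\in\hat H$ and $a\in\mc Z$. So the equation says that $\theta$ extends $\theta_{\hat H}$ and that $f(a)=\theta(a)a^{-1}$. Such a $\theta$ exists exactly when $f$ represents the pull-back of the class of \eqref{eq:b}. This proves the first statement.

A subgroup of maximal rank satisfies both assumptions. In \cite[\S3.1]{Kal22} one conjugates $\mc H$ so that $\hat H$ contains the pinned torus of $\hat G$. The simple root vectors of $\hat H$ are taken of the form $\pm\tx{Ad}(n)X_\alpha$, with $n$ a Tits lift and $X_\alpha$ a simple root vector of $\hat G$. The realization is the one whose section, in the sense of the proof of Proposition \ref{pro:class}, is $s(\sigma)=n(\sigma_{H,G})\rtimes\sigma$, where $n(\sigma_{H,G})$ is again a Tits lift. Since $\theta_{\hat G}\rtimes\tx{id}$ fixes Tits lifts, it restricts to $\theta_{\hat H}$ and fixes $s$.
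\end{proof}

\subsection{The cover of degree $60$}

The identity component of $N_{\hat G}(\hat H)$ is $\hat H\cdot C^\circ$. So $\hat H$ has finite index in its normalizer if and only if $C^\circ\subset\hat H$.

\begin{thm}\label{thm:60}
If $\hat H$ contains $Z(\hat G)$ and $C^\circ$, then $\mc H$ has a canonical realization of degree $60$.
\end{thm}
\begin{proof}
Pass to the Levi subgroup $\hat M$ that centralizes the torus $Z^\circ=C^\circ$. We have $Z(\hat M)^\circ=Z^\circ$, so $\hat H$ is irreducible in $\hat M$. As for any Levi subgroup, $Z(\hat M)=Z(\hat G)\cdot Z(\hat M)^\circ$. Hence $Z(\hat M)\subset Z$.

We apply Construction \ref{cns:glue} to $\hat M$, with $n=60$ and $D=Z(\hat M)$. If $L_i$ is of type $A$, then $C_i=Z(L_i)$, and we let $\beta_i$ be the $30$-th power of the Chevalley class. If $L_i$ is of another type, the elements of $Z_i^+$ are isolated, so they have order at most $6$ by Fact \ref{fct:six}. The trivial class $\beta_i$ then has weight $60$. We obtain a class of weight $60$ with values in $Z(\hat M)\subset Z$. Pull it back to $\mc Z$ and apply Proposition \ref{pro:class}.
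\end{proof}

\subsection{The double cover associated to a maximal subgroup}\label{sub:max}

\begin{thm}\label{thm:max}
Let $F$ be local and let $\mc H$ be maximal among the proper admissible subgroups of $^LG$. Assume that $\hat H$ contains $Z(\hat G)$ and is not normal in $\hat G$. Then $\mc H$ has a canonical realization of degree $2$.
\end{thm}
\begin{proof}
By maximality, a connected reductive subgroup that contains $\hat H$ and is normalized by $\mc Z$ equals $\hat H$ or $\hat G$. We apply this three times.

First, $\hat H$ is normal in $\hat H\cdot C^\circ$, so $C^\circ\subset\hat H$. Second, $Z_{\hat G}(Z)^\circ$ has maximal rank. If it equals $\hat H$, we are done by Theorem \ref{thm:2m}. So we may assume $Z=Z(\hat G)$. Then $\hat H$ is irreducible, and we use the notation of \S\ref{sub:glue}. We claim that for every $i$
\begin{equation}\label{eq:claim}
Z_i^+=Z(L_i),\quad\text{and either}\quad C_i=Z(L_i)\quad\text{or}\quad Z(L_i)\text{ is killed by }2.
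\end{equation}
Granting this, let $\beta_i$ be the Chevalley class when $C_i=Z(L_i)$, and the trivial class otherwise. Construction \ref{cns:glue}, with $n=2$ and $D=Z(\hat G)$, and Proposition \ref{pro:class} then complete the proof.

Third, the group $Z(\hat G)^\circ\cdot p(\prod H_i)$ equals $\hat G$ or $\hat H$. In the former case $H_i=L_i$ for all $i$, and \eqref{eq:claim} is clear. Assume the latter. Then $Z=Z(\hat G)$ implies $Z(H_i)\subset Z(L_i)$, which is the first half of \eqref{eq:claim}.

Fix $i$, and let $A\subset\tx{Aut}(L_i)$ be the group induced by the stabilizer of $L_i$ in $\mc Z$. It is a finite quotient of an open subgroup of $\Gamma$, so it is solvable because $F$ is local. No $A$-stable connected reductive subgroup lies strictly between $H_i$ and $L_i$. Indeed, $\hat H$ and the $\mc Z$-conjugates of such a subgroup would generate a group strictly between $\hat H$ and $\hat G$. It follows that $H_i$ lies in no proper $A$-stable connected reductive subgroup of maximal rank, since it would be equal to it and would then have center larger than $Z(L_i)$.

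The center of $L_i$ is killed by $2$ except in types $A$, $E_6$, and $D_r$ with $r\ge5$ odd. In these types we must show $C_i=Z(L_i)$. In type $A$ this is automatic.

In type $E_6$, suppose that $C_i/Z(L_i)$ is non-trivial. By Lemma \ref{lem:e6}(2) it has a characteristic subgroup of prime order. The connected centralizer of that subgroup is proper, $A$-stable, of maximal rank, and contains $H_i$. This has been excluded.

In type $D_r$, write $V=V_1\oplus\dots\oplus V_k$ as in the proof of Proposition \ref{pro:cases}. The group $A\subset\tx O(V)/\{\pm1\}$ permutes the summands. If $k=1$ we are done. If $k\ge2$, some $V_j$ has odd dimension, since otherwise $\prod\tx{SO}(V_j)$ would have maximal rank. For $k=2$ both dimensions are then odd, which gives $C_i=Z(L_i)$.

Suppose $k\ge3$. An $A$-stable partition of the set of summands into more than $1$ and fewer than $k$ parts would give a product of special orthogonal groups strictly between $H_i$ and $L_i$. So $A$ acts transitively and primitively on the summands. The degree of a solvable primitive permutation group is a prime power. On the other hand, all $V_j$ have the same odd dimension and $\dim V\equiv2\pmod4$, so $k\equiv2\pmod 4$. This forces $k=2$, a contradiction.
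\end{proof}

\begin{rem}
The inclusion $C^\circ\subset\hat H$ was proved without the assumption $Z(\hat G)\subset\hat H$. That assumption is therefore automatic when $Z(\hat G)$ is connected.
\end{rem}

\subsection{Optimality of the bounds}

By Proposition \ref{pro:class}, the degrees of the realizations of $\mc H$ are exactly the multiples of the order of $[\mc H]$.

Given $m\ge1$, choose a prime $\ell\equiv1+2m\pmod{4m^2}$ and let $F=\Q_\ell$. Since $(\ell-1)/2m$ is prime to $2m$, the group $\mu_{2m}(F)$ is a cyclic direct factor of $F^\times$ of order $2m$. By class field theory there is a character $\chi:\Gamma\to\mu_{2m}(\C)$ that is faithful on this factor. Let $k$ be a multiple of $2m$. The $k$-th power of any character is trivial on $\mu_{2m}(F)$. Therefore
\begin{equation}\label{eq:chi}
\chi^j\text{ is the $k$-th power of a character of }\Gamma\iff 2m\mid j.
\end{equation}

\begin{pro}\label{pro:opt2m}
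Over this field there are admissible subgroups with $[\mc H]$ of order $2m$ and with each of the following properties.
\begin{enumerate}
\item $C$ is finite and $\bar C$ is cyclic of order $m$.
\item $\bar C\cong\C^\times$.
\item $Z(\hat G)\subset\hat H$.
\end{enumerate}
\end{pro}
\begin{proof}
In each case $G$ will be split.

(1) Let $r=4m^2-1$, $N=r^2-1$, and $k=N/m$. Then $k$ is a multiple of $2m$. Embed $\tx{PGL}_r$ into $\tx{SL}_N$ by the adjoint representation, and put
\[ \hat H=\tx{PGL}_r\times\tx{SL}_k\ \subset\ \hat G=(\tx{SL}_N\times\tx{SL}_k)/\mu_k, \]
with $\mu_k$ embedded antidiagonally. Inside $\tx{SL}_N\subset\hat G$ we have $C=\mu_N$ and $Z=\mu_k$. So $\bar C$ is cyclic of order $m$.

Let $\tau\in\tx{GL}_N$ be the pinned involution of $\mf{sl}_r$. It has the same determinant as $X\mapsto-X^t$, whose $(-1)$-eigenspace has the odd dimension $r(r+1)/2-1$. So $\det\tau=-1$. The group
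\[ B=\{\lambda\tau^e\mid e\in\{0,1\},\ \lambda^N=(-1)^e\}\subset\tx{SL}_N \]
preserves $\hat H$ and its pinning, and $\lambda$ identifies it with $\mu_{2N}$. Let $\mc Z\subset B\times\Gamma$ be defined by $\lambda^k=\chi(\sigma)$, and put $\mc H=\hat H\cdot\mc Z$. Then $\mc H$ is admissible, and $[\mc H]$ is the image of $\chi$ under the connecting homomorphism for $1\to\mu_k\to\mu_{2N}\to\mu_{2m}\to1$. By \eqref{eq:chi} it has order $2m$.

(2) Let $k=2m$, $\hat G=\tx{GL}_k$, and $\mc H=\{(g,\sigma)\mid\det g=\chi(\sigma)\}$. The class $[\mc H]$ is the obstruction to extracting a $k$-th root of $\chi$, and \eqref{eq:chi} applies.

(3) Let $k=2m$ and let $\hat H$ be the first factor of $\hat G=(\tx{SL}_k\times\tx{SL}_k)/\mu_k$. Let $\mc H$ be the preimage of the graph of $\tx{diag}(\chi,1,\dots,1):\Gamma\to\tx{PGL}_k=\hat G/\hat H$. Up to inversion, its class is the same as in (2).
\end{proof}

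Parts (1) and (3) show that neither hypothesis of Theorem \ref{thm:60} can be dropped.

\begin{pro}\label{pro:opt60}
Over $F=\Q_{61}$ there is an admissible subgroup with $\hat G$ adjoint, $C$ finite, and $[\mc H]$ of order $60$.
\end{pro}
\begin{proof}
By taking a fiber product over $\Gamma$, it is enough to obtain the order $k$ for each $k\in\{3,4,5\}$. Let $M\subset E_8$ be the subgroup of maximal rank of type $A_2E_6$, $A_3D_5$, or $A_4^2$, respectively. Its center is cyclic of order $k$.

Let $E/F$ be an extension of degree $k$, and let $G$ be the restriction of scalars from $E$ to $F$ of the split group of type $E_8$. Let $\hat H$ be the diagonal copy of $M$ in $\hat G=E_8^k$. Then $C=Z(M)^k$ is the $\Gamma$-module induced from the trivial $\Gamma_E$-module $Z$. So $H^2(\Gamma,Z)\to H^2(\Gamma,C)$ is identified with restriction to $E$.

As $F$ contains the $k$-th roots of unity, $H^2(\Gamma,Z)\cong\tx{Br}(F)[k]$. This group is cyclic of order $k$, and restriction to $E$ kills it. Let $t$ be a cocycle representing a generator, and write $t=\partial u$ with $u\in C^1(\Gamma,C)$. Then $\mc H=\{g\,u(\sigma)\rtimes\sigma\mid g\in\hat H,\ \sigma\in\Gamma\}$ is admissible, and its class is that of $t$.
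\end{proof}

\appendix
\section{Review of some facts about complex reductive groups}\label{app}

Let $L$ be simple and simply connected. By a theorem of Steinberg, centralizers of semi-simple elements of $L$ are connected \cite[\S3.5]{Car85}. A semi-simple element is \emph{isolated} if its centralizer is semi-simple. Let $\varpi_j^\vee$ be the fundamental coweights and $n_j$ the coefficients of the highest root.

\begin{fct}[\cite{BdS49}, see also \cite{Bon05}]\label{fct:bds}
Every non-trivial isolated element is conjugate to one of the elements $s_j=\exp(2\pi i\,\varpi_j^\vee/n_j)$. The Dynkin diagram of the centralizer of $s_j$ is obtained by deleting the node $j$ from the extended diagram. Modulo $Z(L)$, the center of this centralizer is cyclic of order $n_j$ and is generated by $s_j$. For non-central isolated elements one finds the following types.
\begin{center}
\begin{tabular}{|c|l|l|}
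\hline
$L$&all factors of type $A$&other types\\
\hline
$A_r$&none&none\\
$D_5$&$A_1^2A_3$&none\\
$G_2$&$A_1^2,\ A_2$&none\\
$F_4$&$A_2^2,\ A_1A_3$&$A_1C_3,\ B_4$\\
$E_6$&$A_1A_5,\ A_2^3$&none\\
$E_7$&$A_7,\ A_2A_5,\ A_1A_3^2$&$A_1D_6$\\
$E_8$&$A_8,\ A_1A_7,\ A_4^2,\ A_1A_2A_5$&$A_1E_7,\ D_8,\ A_2E_6,\ A_3D_5$\\
\hline
\end{tabular}
\end{center}
Apart from $A_2E_6$ and $A_3D_5$, the groups in the last column have center killed by $2$, because their simply connected covers do.
\end{fct}

\begin{fct}\label{fct:six}
If $L$ is not of type $A$, every isolated element has order at most $6$.
\end{fct}
\begin{proof}
The order of $s_j$ divides $n_jd_j$, where $d_j$ is the order of $\varpi_j^\vee$ modulo the coroot lattice. The following values can be read off from the plates in \cite{Bou68}. In types $B$ and $C$ we have $n_j,d_j\le2$. In type $D$, either $n_j=1$ and $d_j\le4$, or $n_j=2$ and $d_j\le2$. In types $G_2$, $F_4$, $E_8$ we have $d_j=1$ and $n_j\le6$. In types $E_6$ and $E_7$ the branch node has $d_j=1$ and $n_j\le4$. The other nodes have $n_j\le2$, $d_j\le3$ in $E_6$, and $n_j\le3$, $d_j\le2$ in $E_7$.
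\end{proof}

\begin{fct}[{\cite[\S13.1]{Car85}}]\label{fct:even}
The non-zero even nilpotent orbits in type $E_6$, and the types of the connected centralizers of the corresponding $\mf{sl}_2$-subalgebras, are as follows. Here $T_k$ denotes a torus of dimension $k$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
orbit&$A_2$&$2A_2$&$D_4(a_1)$&$A_4$&$D_4$&$D_5$&$E_6(a_3),E_6(a_1),E_6$\\
\hline
centralizer&$A_2^2$&$G_2$&$T_2$&$A_1T_1$&$A_2$&$T_1$&$1$\\
\hline
\end{tabular}
\end{center}
\end{fct}

\begin{fct}[classical, cf. \cite{Dyn52}]\label{fct:isom}
Let $W$ be a complex vector space with a non-degenerate symmetric or alternating form. Two representations on $W$ that preserve the form and are conjugate under $\tx{GL}(W)$ are conjugate by an isometry.
\end{fct}
\begin{proof}
If $g$ intertwines the first with the second, then $g^*g$ is self-adjoint and commutes with the first. It has a square root $q$ that is a polynomial in $g^*g$, and $gq^{-1}$ is an isometric intertwiner.
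\end{proof}

\begin{fct}[{\cite[\S1]{BS64}}]\label{fct:shapiro}
Let a group $A$ act on a finite product of groups $\prod D_i$, permuting the factors transitively, and let $A_i$ be the stabilizer of the index $i$. Restriction followed by projection is a bijection $H^1(A,\prod D_i)\to H^1(A_i,D_i)$.
\end{fct}

\end{document}
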